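# A short proof of Neumann's criteria for surfaces in graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann determined which closed graph manifolds contain an immersed π₁-injective surface of negative Euler characteristic, and which have a finite cover containing an embedded one. We give a short proof of both criteria. Necessity comes from one identity between intersection numbers. For sufficiency we write down two covering spaces directly from a Perron–Frobenius vector. One is finite and has a Seifert fiber that is nonzero in rational homology. The other is homotopy equivalent to a closed surface.

## 1. Introduction

### The theorem

Let $M$ be a closed connected oriented 3-manifold, cut along π₁-injective tori into Seifert fibered pieces $M_1,\dots,M_s$. As in [N01], we assume that:

- every base orbifold has negative Euler characteristic;
- no piece meets itself along a torus;
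- on each torus $T$, the fibers from the two sides have intersection number $p(T)\ne0$.

Let $e_i$ be the Euler number of the closed Seifert fibration obtained by filling $M_i$ along the fibers of its neighbors. The *decomposition matrix* $A$ is given by
$$A_{ii}=e_i,\qquad A_{ij}=\sum_{T\subset M_i\cap M_j}\frac1{|p(T)|}\quad(i\neq j).$$

Choose signs $\epsilon_i=\pm1$ with $\epsilon_ie_i=|e_i|$. The choice is arbitrary when $e_i=0$. Let $A_-$ be $A$ with its diagonal entries replaced by $-|e_i|$. Let $B$ be $A_-$ with its $(i,j)$ entry replaced by $0$ whenever $\epsilon_i\ne\epsilon_j$. In Neumann's notation, $B=P_-\oplus N$. Write $\lambda(C)$ for the largest eigenvalue of a symmetric matrix $C$.

We consider two properties.

- **(I)** $M$ contains an immersed closed π₁-injective surface of negative Euler characteristic.
- **(VE)** Some finite cover of $M$ contains an embedded such surface.

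**Theorem** (Neumann [N01, Theorem 2.1]).

**(a)** *$M$ satisfies* (I) *if and only if either $\lambda(A_-)>0$, or $\lambda(A_-)=0$ and all $e_i$ have the same sign. In the second case $M$ satisfies* (VE).

**(b)** *$M$ satisfies* (VE) *if and only if $\lambda(B)\ge0$, that is, one of $P_-$ and $N$ is not negative definite.*

### Previous proofs

Neumann proved (b) in [N97], where finite covers are encoded by matrices called virtualizers. (My description of that paper follows [N01] and [BS].) In [N01] he quotes (b) and proves (a), using:

- a realization lemma for horizontal surfaces with prescribed boundary, which rests on a theorem about commutators in symmetric groups;
- a theory of singular "reductions" of $A$;
- a separate analysis of vertical annuli when $\lambda(A_-)=0$;
- the π₁-injectivity of horizontal surfaces.

Svetlov [Sv] and Buyalo–Svetlov [BS] treat (I) and (VE) together with five other properties. They pass from surfaces to compatible cohomology classes, then to solutions of the Buyalo–Kobel'skii–Neumann (BKN) equation, and then to spectra. For the virtual properties, [BS] uses the Rubinstein–Wang separability criterion [RW] and an argument producing rational solutions of that equation. These are the simplest proofs I know of.

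### What is new

The theorem is Neumann's. The contribution here is a proof of both parts that needs none of the four listed ingredients, no solvability theory for the BKN equation, and no separability criterion. There are three simplifications.

1. **For (VE), one $3\times3$ table defines the finite cover** (§4). It has at most three pieces over each $M_i$, and we need only exhibit a cohomology class that is nonzero on a fiber.
2. **For (I), one formula gives all the boundary slopes** (§5). We build a covering space homotopy equivalent to the surface, so π₁-injectivity is automatic.
3. **The borderline case $\lambda(A_-)=0$ is the equality case of a triangle inequality** (§3). Vertical annuli need no separate treatment.

Several ideas are borrowed. Lemmas 1 and 2 are versions of known facts (compare [N97, WY, BS] and [H, LW, N97] respectively), and both are proved here. The count in §3 is a coordinate-free form of Neumann's. The descent from a finite cover by weighted norms is in the spirit of [N97] and [Sv, §4]. Gluing infinite cyclic covers of pieces is a familiar device; see for example [Su, §3].

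## 2. Preliminaries

Until §6 we assume that $s\ge2$ and that all bases are orientable. Besides textbook topology of 3-manifolds and 2-orbifolds [J, Sc], we use two standard results.

**Normal position.** *A closed orientable π₁-injective surface with $\chi<0$, in $M$ or in a finite cover, can be homotoped so that each component of its part in each piece is horizontal (transverse to the fibers) or a vertical annulus* [RW, Lemma 3.3]. *If the surface is embedded, an isotopy suffices. An embedded incompressible torus is isotopic to a vertical torus in a piece.* For the embedded statements see [J, Chapter VI].

**Perron–Frobenius.** *Let $C$ be a rational symmetric matrix with nonnegative off-diagonal entries. Suppose $C$ is connected, meaning that the graph of its nonzero off-diagonal entries is connected. Then $\lambda(C)$ is a simple eigenvalue and has a positive eigenvector.*

Inequalities between vectors are entrywise. If $\lambda(C)>0$, perturbing the eigenvector gives a rational $a>0$ with $Ca>0$. If $\lambda(C)=0$, the kernel is a rational line, so there is a rational $a>0$ with $Ca=0$. Note that $A_-$ is connected.

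### Notation

Orient the fibers of each piece, and let $f_i$ be the class of a regular fiber of $M_i$. When we discuss a torus $T\subset\partial M_i$, or a torus $\tau$ covering it, **$j$ always denotes the index of the piece on the other side of $T$**.

Put $p(T)=f_i\cdot f_j$, with $T$ oriented as part of $\partial M_i$. This is symmetric in $i$ and $j$. The definition of $e_i$ says that
$$e_if_i=\sum_{T\subset\partial M_i}\frac{f_j}{p(T)}\quad\text{in }H_1(M_i;\mathbb Q),\tag{1}$$
where each $f_j$ is taken on the corresponding $T$.

Indeed, choose curves $m_T\subset T$ with $m_T\cdot f_i=1$. Then $\sum m_T=qf_i$ in $H_1(M_i;\mathbb Q)$ for some $q\in\mathbb Q$. If $f_j=\alpha_Tm_T+\beta_Tf_i$ on $T$, then $p(T)=-\alpha_T$ and $e_i=-q-\sum\beta_T/\alpha_T$, which gives (1). The opposite sign convention for Euler numbers would not affect the theorem.

For a torus $\tau$ covering $T$, we identify $H_1(\tau;\mathbb Q)$ with $H_1(T;\mathbb Q)$ by the projection. It then has basis $f_i,f_j$.

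**Lemma 1.** *Let $X\to M_i$ be a connected cover of finite degree $d_X$, whose boundary tori $\tau$ have degrees $d_\tau$. Let $x$ and $y_\tau$ be rational numbers. There is a class $\phi\in H^1(X;\mathbb Q)$ with $\phi(f_i)=x$ and $\phi(f_j)=y_\tau$ on each $\tau$ if and only if*
$$d_X\,e_i\,x=\sum_{\tau\subset\partial X}\frac{d_\tau\,y_\tau}{p(T)}.\tag{2}$$

*Proof.* Let $X$ have $l$ boundary tori. By duality, the kernel of $H_1(\partial X;\mathbb Q)\to H_1(X;\mathbb Q)$ has dimension $l$. The classes $f_i$ on the different tori agree in $X$, which gives $l-1$ independent relations. The transfer of (1) is the relation $d_Xe_if_i=\sum_\tau d_\tau f_j/p(T)$, and it is independent of those. So these $l$ relations span the kernel. A class on $\partial X$ extends over $X$ exactly when it vanishes on the kernel. ∎

**Lemma 2.** *There are positive integers $n,k_0$ with the following property. For each $i$ and each positive multiple $k$ of $k_0$, there is a connected cover $X_i(k)\cong F\times S^1$ of $M_i$, with $\chi(F)<0$, that has exactly $k$ boundary tori over each $T\subset\partial M_i$. Each of these tori is the cover of $T$ with group $nH_1(T;\mathbb Z)$.*

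*Proof.* Cap each boundary circle of each base with a disc containing a cone point of order $n$. Fix $n$ so large that all the resulting closed orbifolds have negative Euler characteristic. Each is then finitely covered by a closed orientable hyperbolic surface, and such a surface has connected covers of every degree. So for all sufficiently divisible $k$, each orbifold has a connected surface cover of degree $nk$.

Remove the preimages of the discs and pull back the fibration of $M_i$. This gives an $nk$-fold cover $Y=F\times S^1$ of $M_i$, with fiber $f$. Over each $T$ lie $k$ tori $\tau$, each with an integral basis $m_\tau,f$ projecting to $nm_T,f_i$.

Write $m_\tau=\partial_\tau+h_\tau f$, where the $\partial_\tau$ are the oriented boundary circles of $F$. The transfer of $\sum m_T=qf_i$ is $\sum m_\tau=nkqf$, so $\sum h_\tau=nkq$. We require also that $kq\in\mathbb Z$, so that $\sum h_\tau\equiv0\pmod n$.

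The only relation among the $\partial_\tau$ in $H_1(F;\mathbb Z/n)$ is that their sum vanishes. Hence there is a homomorphism $H_1(Y;\mathbb Z)\to\mathbb Z/n$ with $f\mapsto1$ and $\partial_\tau\mapsto-h_\tau$. In the associated cover, each $\tau$ has connected preimage, with group $\langle m_\tau,nf\rangle$. This group projects onto $nH_1(T;\mathbb Z)$. The cover is an oriented circle bundle over $F$, hence a product, and we take it as $X_i(k)$. ∎

For $X_i(k)$ we have $d_X=kn^2$ and $d_\tau=n^2$, so (2) reads
$$k\,e_i\,x=\sum_{\tau}\frac{y_\tau}{p(T)}.\tag{3}$$

In §§4–5 we glue covers of the pieces along boundary components that are isomorphic covers of the same torus. If all boundary components are paired off in this way, the result is a cover of $M$, possibly disconnected.

## 3. Necessity of both conditions

Let $S$ be a closed π₁-injective surface with $\chi(S)<0$ in a finite cover $\widetilde M$ of $M$. We may assume that $S$ is orientable, by taking a double cover or, in the embedded case, the boundary of a regular neighborhood. Put $S$ in normal position.

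For each curve $c$ of $S$ lying in a torus $\tau$ over $T$, define
$$\sigma(c)=\operatorname{sgn}\bigl((c\cdot f_i)(c\cdot f_j)\,p(T)\bigr)\in\{0,\pm1\},$$
with intersections computed in $\tau$. This does not depend on the orientations of $c$ and $\tau$, and it is symmetric in $i$ and $j$.

Let $X$ be a piece of $\widetilde M$ over $M_i$. Coorient the horizontal part of $S$ in $X$ by the fibers. Intersection with it defines a class $\phi\in H^1(X;\mathbb Q)$. On a boundary torus $\tau$ we have $\phi(z)=\sum c\cdot z$, summed over the boundary curves of the horizontal part, oriented so that $c\cdot f_i>0$. All other curves of $S$ in $\tau$ have $c\cdot f_i=0$ and $\sigma(c)=0$.

Put $a_X=\phi(f_i)$. Summing over *all* curves of $S$ in $\tau$, we get
$$a_X=\sum_{c\subset\tau}|c\cdot f_i|\qquad\text{for every }\tau\subset\partial X,\tag{4}$$
and Lemma 1 gives
$$d_X\,e_i\,a_X=\sum_{\tau\subset\partial X}\frac{d_\tau}{|p(T)|}\sum_{c\subset\tau}\sigma(c)\,|c\cdot f_j|.\tag{5}$$
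All $a_X$ are nonnegative. Some $a_X$ is positive, since $S$ is not a union of annuli.

### The condition in (a)

Take $\widetilde M=M$ and write $a_i=a_{M_i}$. Apply the triangle inequality to (5), and use (4) for $M_j$. This gives
$$|e_i|\,a_i\le\sum_{j\ne i}A_{ij}a_j\quad\text{for all }i,\tag{6}$$
that is, $A_-a\ge0$. Let $v>0$ be the Perron–Frobenius eigenvector of $A_-$. Then
$$\lambda(A_-)\,v^ta=v^tA_-a\ge0,$$
so $\lambda(A_-)\ge0$.

Suppose $\lambda(A_-)=0$. Then $A_-a=0$, so $a$ is a positive multiple of $v$ and every inequality (6) is an equality. In particular no $e_i$ is zero. Equality in row $i$ means that every curve $c$ in $\partial M_i$ with $c\cdot f_j\ne0$ has $\sigma(c)=\operatorname{sgn}e_i$.

Each torus $T\subset M_i\cap M_j$ contains such a curve $c$, because $a_j>0$. Since $\sigma(c)\neq0$, we also have $c\cdot f_i\ne0$. Equality in row $j$ now gives $\sigma(c)=\operatorname{sgn}e_j$. Thus the Euler numbers of adjacent pieces have the same sign, and hence all $e_i$ do. ∎

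### The condition in (b)

Now let $S$ be embedded in $\widetilde M$. Its curves in a torus $\tau$ are parallel, so they have a common sign $\sigma_\tau$. Put $\sigma_\tau=0$ if there are none. If $\tau$ lies between the pieces $X$ and $Y$, then by (4) the inner sum in (5) equals $\sigma_\tau a_Y$.

Define $x_i\ge0$ by $x_i^2=\sum_{X\to M_i}d_Xa_X^2$. For each $T\subset\partial M_i$ we also have $x_i^2=\sum_{\tau\to T}d_\tau a_X^2$, where $X$ is the piece over $M_i$ adjacent to $\tau$.

Multiply (5) by $\epsilon_ia_X$, sum over all $X$, and apply Cauchy–Schwarz:
$$
\sum_i|e_i|x_i^2
=\sum_T\frac{\epsilon_i+\epsilon_j}{|p(T)|}\sum_{\tau\to T}\sigma_\tau d_\tau a_Xa_Y
\le\sum_T\frac{|\epsilon_i+\epsilon_j|}{|p(T)|}\,x_ix_j
=\sum_{i\ne j}B_{ij}x_ix_j .
$$
So $x^tBx\ge0$ with $x\ne0$, and therefore $\lambda(B)\ge0$. ∎

## 4. Sufficiency in (b)

Assume $\lambda(B)\ge0$.

**The numbers.** There are a nonempty set $U$ of indices, a sign $\epsilon$, and rational numbers $a_i>0$ and $r_i\ge1$ for $i\in U$, such that
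$$r_i\,e_i\,a_i=\epsilon\sum_{j\in U\setminus\{i\}}A_{ij}a_j\qquad(i\in U).\tag{7}$$

If some $e_i$ is zero, take $U=\{i\}$ and $a_i=r_i=\epsilon=1$. Otherwise, split $B$ into connected diagonal blocks and let $U$ index a block with $\lambda\ge0$. The $e_i$ with $i\in U$ have a common sign $\epsilon$. Perron–Frobenius gives rational $a_i>0$ with $\sum_{j\in U\setminus\{i\}}A_{ij}a_j\ge|e_i|a_i$, and (7) then defines $r_i\geq1$.

For $i\notin U$ put $a_i=r_i=0$. Choose $k>0$ so that $k$ and all $k_i=kr_i$ are multiples of $k_0$. Put $k_T=k$ if both sides of $T$ have index in $U$, and $k_T=0$ otherwise. Then $k_T\le\min(k_i,k_j)$. Let $K=4\max_ik_i$.

**The cover.** Over $M_i$ take two copies $X_i^+,X_i^-$ of $X_i(k_i)$, omitted if $k_i=0$, and one copy $X_i^0$ of $X_i(K-2k_i)$. For each torus $T$, put $\delta=\epsilon\operatorname{sgn}p(T)$. Glue the pieces along the following numbers of tori over $T$:
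$$
\begin{array}{c|ccc}
 & X_j^{\delta} & X_j^{-\delta} & X_j^0\\ \hline
X_i^+ & k_T & 0 & k_i-k_T\\
X_i^- & 0 & k_T & k_i-k_T\\
X_i^0 & k_j-k_T & k_j-k_T & K-2k_i-2k_j+2k_T
\end{array}
$$
The entries are nonnegative integers, and the rule is symmetric in $i$ and $j$. The row sums are $k_i,\,k_i,\,K-2k_i$ and the column sums are $k_j,\,k_j,\,K-2k_j$. So every boundary torus is used exactly once, and we obtain a finite cover $\widetilde M\to M$.

**The cohomology class.** Label $X_i^\pm$ with $\pm a_i$, and $X_i^0$ with $0$. On each gluing torus, take the class that sends $f_i$ and $f_j$ to the labels of the corresponding adjacent pieces. We check (3) in each piece.

- In $X_i^\pm$, the right side is $\pm\sum_Tk_T\,\epsilon a_j/|p(T)|$. By (7) this equals $k_ie_i(\pm a_i)$, as required.
- In $X_i^0$, the left side is zero. So is the right side, because over each $T$ this piece meets $X_j^+$ and $X_j^-$ equally often.

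So the classes extend over all pieces. By Mayer–Vietoris they come from a class $\phi\in H^1(\widetilde M;\mathbb Q)$. Fix $i\in U$, and keep only the component of $\widetilde M$ containing $X_i^+$. The class $\phi$ is nonzero on the fiber of $X_i^+$.

**The surface.** A positive multiple of $\phi$ is dual to an embedded oriented surface. After compressions, its components are π₁-injective by the loop theorem. Some component $S$ has nonzero intersection number with the fiber of $X_i^+$.

This component is not a sphere, since $\widetilde M$ is irreducible. It is not a torus, since a vertical torus misses some regular fiber of every piece. Hence $\chi(S)<0$, and (VE) holds. ∎

*Example.* Take two pieces and one torus, with $p=1$, $e_1=1$ and $e_2=\frac12$. The symmetric BKN equations are $a_1=\gamma a_2$ and $\frac12a_2=\gamma a_1$. A nonzero solution has $\gamma^2=\frac12$, so none is rational. In contrast, (7) holds with $a=(1,1)$ and $r=(1,2)$. The pieces labelled $0$ are what remove the rationality problem.

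## 5. Sufficiency in (a)

Suppose first that $\lambda(A_-)=0$ and all $e_i$ have the same sign. Since $A_-$ has a positive null vector, no $e_i$ is zero. Thus $B=A_-$, and §4 gives (VE), hence (I).

Now suppose $\lambda(A_-)>0$. Choose a rational $a>0$ with $A_-a>0$. Then $b_i:=\sum_{j\ne i}A_{ij}a_j>|e_i|a_i$, so the rational numbers
$$u_i^\pm=\frac12\Bigl(1\pm\frac{e_ia_i}{b_i}\Bigr)$$
are positive, with $u_i^++u_i^-=1$. Choose a positive multiple $k$ of $k_0$ such that all $ku_i^\pm$ are integers, and let $X_i=X_i(k)$.

**Two slopes on each torus.** For $T\subset\partial M_i$, define $\psi_T^\pm\in H^1(T;\mathbb Q)$ by
$$\psi_T^\pm(f_i)=u_j^\pm a_i,\qquad\psi_T^\pm(f_j)=\pm\operatorname{sgn}(p(T))\,u_i^\pm a_j.\tag{8}$$
Viewing $T$ from $M_j$ instead of $M_i$ changes each of these two classes at most by a sign.

Of the $k$ tori of $\partial X_i$ over $T$, declare $ku_j^+$ to be of type $+$ and the other $ku_j^-$ to be of type $-$. On a torus of type $\pm$, prescribe the class $\psi_T^\pm/u_j^\pm$. All these classes send $f_i$ to $a_i$. The right side of (3) is
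$$\sum_{T\subset\partial M_i}\frac{k\,(u_i^+-u_i^-)\,a_j}{|p(T)|}=k\,(u_i^+-u_i^-)\,b_i=k\,e_i\,a_i .$$
So the classes extend to some $\phi_i\in H^1(X_i;\mathbb Q)$. Multiply $a$, and with it all $\psi_T^\pm$ and $\phi_i$, by a positive integer so that every $\phi_i$ is integral. This does not change the $u_i^\pm$.

**Infinite cyclic covers.** On $X_i=F\times S^1$, the class $\phi_i$ is represented by a map to $S^1$ of the form $(x,z)\mapsto h(x)z^m$ with $m\neq0$. This map is a fiber bundle. Its fiber $\Sigma_i$ is a finite cover of $F$, so every component of $\Sigma_i$ has $\chi<0$. Pulling back $\mathbb R\to S^1$ gives a cover
$$W_i\cong\Sigma_i\times\mathbb R\longrightarrow X_i\longrightarrow M_i .$$

We count its boundary components. Let $C_T^\pm$ be the cylinder covering $T$ with group $nH_1(T;\mathbb Z)\cap\ker\psi_T^\pm$. Define $g_T^\pm>0$ by $\psi_T^\pm\bigl(nH_1(T;\mathbb Z)\bigr)=g_T^\pm\mathbb Z$. Neither $C_T^\pm$ nor $g_T^\pm$ depends on the side from which $T$ is viewed.

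On a torus $\tau$ of type $\pm$ over $T$, the image $\phi_i(H_1(\tau;\mathbb Z))$ has index $g_T^\pm/u_j^\pm$ in $\mathbb Z$. The preimage of $\tau$ in $W_i$ therefore consists of that many copies of $C_T^\pm$. Together, the tori of type $\pm$ over $T$ contribute
$$ku_j^\pm\cdot\frac{g_T^\pm}{u_j^\pm}=k\,g_T^\pm$$
copies of $C_T^\pm$. **This number is the same on both sides of $T$.** So the $W_i$ glue together to form a covering space $W\to M$.

**The surface.** On each gluing cylinder, the boundary circles of $\Sigma_i\times\{0\}$ and $\Sigma_j\times\{0\}$ are essential simple closed curves, hence isotopic. After isotopies in collars, the surfaces $\Sigma_i\times\{0\}$ therefore join to form a closed embedded surface $S\subset W$. Every component of $S$ has $\chi<0$.

The inclusion $S\subset W$ is a homotopy equivalence on each $W_i$ and on each gluing cylinder, so it is a homotopy equivalence. Covering maps are π₁-injective local diffeomorphisms. Hence any component of $S$ projects to an immersed π₁-injective surface in $M$, and (I) holds. ∎

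## 6. The remaining cases

**One piece, with orientable base.** Here $A=(e_1)$, and both criteria say that $e_1=0$. If $e_1=0$, then $M$ is finitely covered by $F\times S^1$ with $F$ a closed hyperbolic surface [Sc], so (VE) and (I) hold.

Conversely, suppose (I) holds. The surface group has trivial center, so it meets the central fiber subgroup trivially and injects into the base orbifold group. Its image has finite index, since torsion-free subgroups of infinite index are free. Over the corresponding finite cover of the base, the circle bundle has a section. Hence $e_1=0$.

**Nonorientable bases.** A footnote in [N01] states that the theorem also holds when some bases are nonorientable. To prove this, take over each piece the double cover given by the two local orientations of its fibers. These covers are trivial on the boundary tori, so they glue to a double cover $M'\to M$. It is connected and its bases are orientable. Properties (I) and (VE) are unchanged by finite covers, so it remains to compare the matrices.

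A piece of $M'$ of degree $d\in\{1,2\}$ over $M_i$ has Euler number $de_i$; give it the sign $\epsilon_i$. It has $d$ boundary tori over each $T\subset\partial M_i$, each with the same value of $|p|$ as $T$.

Let $C$ be $A_-$ or a connected block of $B$. Let $C'$ be a connected block, lying over $C$, of the corresponding matrix for $M'$. The Perron–Frobenius eigenvector of $C$ pulls back to a vector $v'>0$ with
$$C'v'=\lambda(C)\,Dv',$$
where $D$ is the diagonal matrix of degrees. Pairing this with the positive eigenvector of $C'$ shows that $\operatorname{sgn}\lambda(C')=\operatorname{sgn}\lambda(C)$. So each criterion holds for $M$ exactly when it holds for $M'$. This completes the proof of the theorem. ∎
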